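\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\bw}{\mathbf w}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\diam}{diam}

\title[Low dimensional $T,T^{-1}$ transformations]
{A short proof of the limit theorems for low dimensional generalized $T,T^{-1}$ transformations}
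\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dolgopyat, Dong, Kanigowski and N\'andori studied skew products in which a driftless cocycle drives an $\R^d$ action that is exponentially mixing of all orders. They showed that the ergodic sums obey the Kesten--Spitzer law if $d=1$ and Bolthausen's central limit theorem if $d=2$. We give a short, self-contained proof of both theorems. In dimension one, the positivity of the spectral density lets us find the limit law of the quenched variance without computing any of its moments beyond the first. In dimension two, a truncation removes the analysis of intertwined pairs of times.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a simpler proof of the two main results of \cite{DDKN}, Theorems 1.6 and 1.7 of that paper. Apart from the hypotheses, the argument uses only textbook probability and Fourier analysis.

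\subsection{Results}

The setting is that of \cite{Flex,DDKN}. We are given compact manifolds $X$ and $Y$ with probability measures $\mu$ and $\nu$, a smooth $\mu$-preserving map $f$ of $X$, a smooth $\nu$-preserving action $G_t$ of $\R^d$ on $Y$, and a smooth function $\tau:X\to\R^d$. The associated \emph{generalized $T,T^{-1}$ transformation}
\[
F(x,y)=(fx,G_{\tau(x)}y)
\]
leaves $\zeta=\mu\times\nu$ invariant. Its iterates are $F^n(x,y)=(f^nx,G_{\tau_n(x)}y)$, where $\tau_n=\sum_{j=0}^{n-1}\tau\circ f^j$. For a smooth real function $H$ with $\zeta(H)=0$, we regard
\[
S_N=\sum_{n=0}^{N-1}H\circ F^n
\]
as a random variable on $(X\times Y,\zeta)$.

\begin{definition}
The action is \emph{exponentially mixing of all orders} if the following holds for some $\alpha>0$. For every $r\ge2$ there are $C,c>0$ such that
\begin{equation}\label{MEM}
\Big|\nu\Big(\prod_{j=1}^r A_j\circ G_{t_j}\Big)\Big|
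\le C e^{-c\min_{i\ne j}|t_i-t_j|}\prod_{j=1}^r\|A_j\|_{C^\alpha}
\end{equation}
for all $t_j\in\R^d$ and all $A_j\in C^\alpha(Y)$ with $\nu(A_j)=0$.
\end{definition}

In the next two definitions, $0=n_0<n_1<\dots<n_m$ are integers, $k_j=n_j-n_{j-1}$, and $z_0=0,z_1,\dots,z_m$ are points of $\R^d$.

\begin{definition}\label{DefLLT}
The \emph{multiple mixing local limit theorem} (MMLLT) holds if there is a centered nondegenerate Gaussian density $\fg$ such that, for every $m$, all $A_0,\dots,A_m\in C(X)$ and all cubes $\cC_1,\dots,\cC_m\subset\R^d$,
\[
\prod_{j=1}^m k_j^{d/2}\cdot
\mu\Big(\prod_{j=0}^m A_j\circ f^{n_j}\prod_{j=1}^m\one_{\cC_j}(\tau_{n_j}-z_j)\Big)
\longrightarrow \prod_{j=0}^m\mu(A_j)\prod_{j=1}^m\fg(u_j)\Vol(\cC_j)
\]
along every sequence of times and points for which
\begin{equation}\label{Regime}
k_j\to\infty\quad\text{and}\quad \frac{z_j-z_{j-1}}{\sqrt{k_j}}\to u_j\in\R^d,\qquad j=1,\dots,m.
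\end{equation}
\end{definition}

\begin{definition}
The \emph{anticoncentration large deviation bound} holds if for every order $m$ there are a constant $K$ and a decreasing function $\Theta:[0,\infty)\to[0,\infty)$ with $\int_1^\infty\Theta(r)r^d\dd r<\infty$ such that
\begin{equation}\label{AC}
\mu(\tau_{n_1}\in\cC_1,\dots,\tau_{n_m}\in\cC_m)
\le K\,\Theta\Big(\max_j\frac{|z_j-z_{j-1}|}{\sqrt{k_j}}\Big)\prod_{j=1}^m k_j^{-d/2}
\end{equation}
whenever each $\cC_j$ is a unit cube with center $z_j$.
\end{definition}

Our \emph{standing assumptions} are these three properties, together with the CLT for smooth observables of $f$. Set
\[
h(y)=\int H(x,y)\dd\mu(x),\qquad
\varsigma^2=\int_{\R^d}\nu(h\cdot h\circ G_t)\dd t,\qquad
\lambda=\fg(0)\varsigma^2 .
\]
The function $t\mapsto\nu(h\cdot h\circ G_t)$ is positive definite and decays exponentially, so $0\le\varsigma^2<\infty$. We write $\Rightarrow$ for convergence in law and $\cN$ for a standard normal variable.

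\begin{theorem}[\cite{DDKN}]\label{Th2}
Let $d=2$. Under the standing assumptions,
\[
\frac{S_N}{\sqrt{N\ln N}}\Rightarrow\Sigma\cN,\qquad\text{where }\Sigma^2=2\lambda .
\]
\end{theorem}

\begin{theorem}[\cite{DDKN}]\label{Th1}
Let $d=1$. Denote by $\ell_t$, $t\in\R$, the occupation density of a standard Brownian motion $(B(s))_{0\le s\le1}$ independent of $\cN$, and put $\cL=(\int_\R\ell_t^2\dd t)^{1/2}$. Under the standing assumptions,
\[
\frac{S_N}{N^{3/4}}\Rightarrow\Sigma\cL\cN,\qquad\text{where }\Sigma^2=\sqrt{2\pi}\,\lambda .
\]
\end{theorem}

\begin{remark}
The proofs need less than we have assumed. For $d=2$ they use the MMLLT and \eqref{AC} only with $m\le3$. For $d=1$ they use the MMLLT with $m=1$, the bound \eqref{AC} with $m\le2$, and the convergence of the finite dimensional distributions of $\tau_{\lfloor Ns\rfloor}/\sqrt N$ to those of a Brownian motion. The case $\Sigma=0$ needs no separate treatment.
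\end{remark}

\begin{remark}
Our statements differ from the printed text of \cite{DDKN} in four small ways.

(i) There \eqref{MEM} appears with a maximum in place of the minimum. Our condition is the weaker one.

(ii) There the argument of $\fg$ in the MMLLT appears as the limit of $z_j/\sqrt{n_j}-z_{j-1}/\sqrt{n_{j-1}}$. This is a misprint: for $n_2=2n_1$ it would give a limiting joint density of total mass $2^{d/2}$. Definition \ref{DefLLT} is the form used in the proofs of \cite{DDKN}.

(iii) Theorem \ref{Th1} is stated there with an unspecified $\Sigma$. The value of $\Sigma^2$ given in its proof has an extra factor $\sqrt\pi$. Our value is confirmed by \eqref{Mean} and \eqref{MeanB} below.

(iv) Compactness is explicit in \cite{Flex} and implicit in \cite{DDKN}. It can be dropped if $H$ has finite $C^\alpha$ norm, the growth bound \eqref{Growth} holds, and $C(X)$ means bounded continuous functions. Indeed, its only other use is in Lemma \ref{LmLocal}(b), where the MMLLT for cutoff functions reduces matters to a compact part of $X$.
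\end{remark}

\subsection{Discussion}

When $\tau_n$ is a random walk and the fiber is a field of independent variables, $S_N$ is a random walk in random scenery. Its limit laws were found by Kesten and Spitzer \cite{KS} for $d=1$ and by Bolthausen \cite{Bolt} for $d=2$. P\`ene \cite{Pene} replaced the planar walk by the Lorentz process, and Cohen and Conze \cite{CC17,CC19} replaced the scenery by algebraic actions. Le Borgne \cite{LB} obtained Theorem \ref{Th1} when the CLT in the base holds with a good rate. In the present generality, the only earlier proof we know is that of \cite{DDKN}.

As in \cite{Bolt,DDKN}, we freeze $x$, show that $S_N(x,\cdot)$ is nearly Gaussian, and then study its variance $V_N(x)$. Most of the work in \cite{DDKN} concerns $V_N$, and this is where we proceed differently.

For $d=1$, the proof in \cite{DDKN} finds the asymptotics of every moment of $V_N$, checks that the limits determine a law, and identifies that law by appeal to \cite{KS}. We compute only the mean. After a simple reduction, $V_N$ is the integral over frequencies of a \emph{nonnegative} function. The low frequencies converge in law for soft reasons, and they already account for the whole mean. Hence the high frequencies are negligible. This is the mechanism of Scheff\'e's lemma. It replaces the estimates on spatial increments of local times used in \cite{KS} and, for dynamical systems, by Phalempin \cite{Ph}. The Fourier approach to local times is classical \cite{Ber,Chen}, and the spectral formula for the quenched variance is used in \cite{CC17,CC19}.

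For $d=2$, the proof in \cite{DDKN} expands $\mu(V_N^2)$ over two pairs of times and estimates the separated, nested and crossing configurations in turn. We first discard, in $L^1$, the pairs more than $N/\ln N$ apart. Overlapping pairs then become so rare that the Cauchy--Schwarz inequality disposes of them.

For the Gaussian approximation, \cite{DDKN} quotes an extension of the CLT of Bj\"orklund and Gorodnik \cite{BG} and verifies its hypotheses through high moments of local times. We prove what is needed, using the cumulant method of \cite{BG,CC17} and a single count of triple returns. The clustering argument in Lemma \ref{LmCum} is a condensed form of the one in \cite{BG}. Correlation asymptotics such as \eqref{Corr} were obtained in \cite{Mix}.

We do not treat the supplement on polynomially mixing flows in \cite[Section 5]{DDKN}.

\section{The quenched CLT and the quenched variance}

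Let $a_N=\sqrt N$ if $d=1$ and $a_N=\ln N$ if $d=2$. In both theorems the normalization is $b_N=\sqrt{Na_N}$. The letters $C,c$ denote positive constants that may change from line to line.

Put $\bar H(x)=\int H(x,y)\dd\nu(y)$. Since $b_N/\sqrt N\to\infty$, the CLT for $f$ shows that $b_N^{-1}\sum_{n<N}\bar H\circ f^n\to0$ in probability. Subtracting $\bar H$ from $H$ does not change $h$. So from now on we assume that
\begin{equation}\label{Zero}
\int H(x,y)\dd\nu(y)=0\quad\text{for every }x\in X.
\end{equation}
The quenched variance and its normalized version are
\[
V_N(x)=\int S_N^2(x,y)\dd\nu(y),\qquad v_N=\frac{V_N}{b_N^2}.
\]

\begin{proposition}\label{PrCLT}
If $v_N\Rightarrow v$ on $(X,\mu)$, then $S_N/b_N\Rightarrow\sqrt v\,\cN$, where $\cN$ is independent of $v$.
\end{proposition}

\subsection{Proof of Proposition \ref{PrCLT}}

The joint cumulant of bounded random variables is
\[
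\kappa(Z_1,\dots,Z_r)=\sum_{\pi}(-1)^{|\pi|-1}(|\pi|-1)!\prod_{J\in\pi}\E\Big(\prod_{j\in J}Z_j\Big),
\]
where $\pi$ runs over the partitions of $\{1,\dots,r\}$. It is multilinear, and it vanishes if the variables split into two nonempty independent groups. The moments of a variable $Z$ are universal polynomials in its cumulants $\kappa_r(Z)=\kappa(Z,\dots,Z)$. Setting $\kappa_r=0$ for $r\ne2$ in these polynomials gives the moments of $\sqrt{\kappa_2}\,\cN$.

\begin{lemma}\label{LmCum}
For every $r\ge2$ there are $C,c>0$ such that, if $\|A_j\|_{C^\alpha}\le1$ for all $j$, then on $(Y,\nu)$
\[
|\kappa(A_1\circ G_{t_1},\dots,A_r\circ G_{t_r})|\le Ce^{-c\diam\{t_1,\dots,t_r\}}.
\]
\end{lemma}

\begin{proof}
Write each function as its mean plus a zero mean part and expand. Then \eqref{MEM} gives, for $2\le q\le r$ and arbitrary $A'_1,\dots,A'_q\in C^\alpha(Y)$,
\begin{equation}\label{MEM2}
\Big|\nu\Big(\prod_{j=1}^qA'_j\circ G_{s_j}\Big)-\prod_{j=1}^q\nu(A'_j)\Big|
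\le Ce^{-c_0\min_{i\neq j}|s_i-s_j|}\prod_{j=1}^q\|A'_j\|_{C^\alpha}
\end{equation}
with some $c_0>0$. Since the action is smooth, there is also $\gamma>0$ such that
\begin{equation}\label{Growth}
\|A\circ G_t\|_{C^\alpha}\le Ce^{\gamma|t|}\|A\|_{C^\alpha}.
\end{equation}
Fix $\eps\in(0,1/2)$ with $r\gamma\eps\le c_0/2$.

We may assume that $D=\diam\{t_1,\dots,t_r\}>0$. One of the $r^2$ disjoint intervals $[\eps^{p+1}D,\eps^pD)$, $0\le p<r^2$, contains none of the distances $|t_i-t_j|$. Call it $[\eps\Delta,\Delta)$. As $2\eps<1$, the condition $|t_i-t_j|<\eps\Delta$ defines an equivalence relation on the indices. Points in different classes are at least $\Delta$ apart. There are at least two classes because $\Delta\le D$.

Given $J\subset\{1,\dots,r\}$, group the factors of $\prod_{j\in J}A_j\circ G_{t_j}$ by class. If $i$ is a fixed element of a class $P$, the factors from $P$ multiply to $A_P\circ G_{t_i}$, where $A_P=\prod_{j\in J\cap P}A_j\circ G_{t_j-t_i}$. By \eqref{Growth},
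\[
\prod_P\|A_P\|_{C^\alpha}\le Ce^{r\gamma\eps\Delta}\le Ce^{c_0\Delta/2}.
\]
Now make the classes independent of each other, keeping the joint law within each class. By \eqref{MEM2}, every moment in the definition of $\kappa$ changes by $O(e^{-c_0\Delta/2})$. These moments are bounded, so $\kappa$ also changes by $O(e^{-c_0\Delta/2})$. The new cumulant is zero, and $\Delta\ge\eps^{r^2}D$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PrCLT}]
For $w\in\Z^d$ let $Q_w=w+[-\frac12,\frac12)^d$ and
\[
L(w)=\Card\{0\le n<N:\tau_n(x)\in Q_w\},\qquad T_N(x)=\sum_wL(w)^3 .
\]
For $r\ge3$, multilinearity and Lemma \ref{LmCum} give
\begin{align*}
|\kappa_r(S_N(x,\cdot))|
&\le C\sum_{w_1,\dots,w_r}L(w_1)\cdots L(w_r)\,e^{-c\diam\{w_1,\dots,w_r\}}\\
&\le C\sum_wL(w)^r\le C\,T_N^{r/3}.
\end{align*}
The second inequality uses $L(w_1)\cdots L(w_r)\le\sum_jL(w_j)^r$.

The quantity $T_N$ counts the triples of times at which the cocycle is in the same cube. Order such a triple as $n\le n+k\le n+k+l$. By the invariance of $\mu$ and \eqref{AC} with $m\le2$,
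\[
\mu(T_N)\le 6N\sum_{0\le k,l<N}\mu\big(|\tau_k|\le2,\ |\tau_{k+l}|\le2\big)
\le CN\Big(\sum_{0\le k<N}(1+k)^{-d/2}\Big)^2\le CNa_N^2 .
\]
This is $o(b_N^3)$. Therefore the cumulants of $Z_N=S_N(x,\cdot)/b_N$ of order $r\ge3$ tend to zero in $\mu$-probability. The first two are $0$ and $v_N$, and $v_N$ is tight. Hence
\[
\nu(Z_N^q)-v_N^{q/2}\,\E(\cN^q)\to0\quad\text{in probability, for every }q.
\]

Fix $\xi\in\R$ and $p\ge1$. Apply the bound $|e^{is}-\sum_{q<2p}(is)^q/q!|\le s^{2p}/(2p)!$ to $s=\xi Z_N$ and to $s=\xi\sqrt{v_N}\cN$. Since $\E(\cN^{2p})=(2p)!/(2^pp!)$, we get
\[
\big|\nu(e^{i\xi Z_N})-e^{-\xi^2v_N/2}\big|\le\frac2{p!}\Big(\frac{\xi^2v_N}2\Big)^p+o(1),
\]
where $o(1)$ tends to zero in probability as $N\to\infty$. By tightness, the first term on the right tends to zero in probability as $p\to\infty$, uniformly in $N$. So the left side tends to zero in probability. It is bounded by $2$, and integration in $x$ gives $\zeta(e^{i\xi S_N/b_N})\to\E(e^{-\xi^2v/2})$, which is the characteristic function of $\sqrt v\,\cN$.
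\end{proof}

\subsection{Correlations}

We next restate the hypotheses on $\tau$ in terms of test functions. Let $\Phi$ be a measurable function on $X^{m+1}\times(\R^d)^m$. For $\bw=(w_1,\dots,w_m)\in(\Z^d)^m$, let $\Phi^*(\bw)$ be the supremum of $|\Phi|$ over the box $X^{m+1}\times Q_{w_1}\times\dots\times Q_{w_m}$. Put $\|\Phi\|_*=\sum_\bw\Phi^*(\bw)$ and
\[
I(\Phi)=\prod_{j=1}^mk_j^{d/2}\int\Phi\big(x,f^{n_1}x,\dots,f^{n_m}x;\ \tau_{n_1}(x)-z_1,\dots,\tau_{n_m}(x)-z_m\big)\dd\mu(x).
\]

\begin{lemma}\label{LmLocal}
Suppose that $\|\Phi\|_*<\infty$.

(a) With $w_0=0$,
\[
|I(\Phi)|\le K\sum_\bw\Phi^*(\bw)\,\Theta\Big(\max_j\frac{|z_j-z_{j-1}+w_j-w_{j-1}|}{\sqrt{k_j}}\Big)\le K\Theta(0)\|\Phi\|_* .
\]

(b) If $\Phi$ is continuous, then under \eqref{Regime}
\[
I(\Phi)\to\prod_{j=1}^m\fg(u_j)\int\Phi\dd\mu^{m+1}\dd t_1\cdots\mathrm dt_m .
\]
\end{lemma}

\begin{proof}
Part (a) is \eqref{AC} summed over the boxes. It shows that both sides of (b) are linear functionals of $\Phi$, uniformly bounded for $\|\cdot\|_*$. The MMLLT gives (b) for products $\prod_jA_j(x_j)\prod_j\one_{\cC_j}(t_j)$. So it suffices to approximate $\Phi$ in $\|\cdot\|_*$ by linear combinations of such products. First discard all but finitely many boxes. On the remaining ones, subdivide the cubes, freeze $(t_1,\dots,t_m)$ on each piece, and apply the Stone--Weierstrass theorem on $X^{m+1}$.
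\end{proof}

Define
\[
\rho(x,x',t)=\int H(x,y)H(x',G_ty)\dd\nu(y),\qquad \sigma_k(x)=\rho(x,f^kx,\tau_k(x)).
\]
By the invariance of $\nu$, the integral of $(H\circ F^n)(H\circ F^{n+k})$ in $y$ equals $\sigma_k\circ f^n$. Thus
\begin{equation}\label{VSum}
V_N=\sum_{n=0}^{N-1}\sigma_0\circ f^n+2\sum_{k=1}^{N-1}\sum_{n=0}^{N-k-1}\sigma_k\circ f^n .
\end{equation}
The function $\rho$ is continuous, and $|\rho|\le Ce^{-c|t|}$ by \eqref{MEM} and \eqref{Zero}. Its integral over $X\times X\times\R^d$ is $\varsigma^2$. Lemma \ref{LmLocal} with $m=1$ and $z_1=0$ therefore gives
\begin{equation}\label{Corr}
\mu(|\sigma_k|)\le Ck^{-d/2}\quad(k\ge1),\qquad \lim_{k\to\infty}k^{d/2}\mu(\sigma_k)=\lambda .
\end{equation}

\section{Dimension two}

\subsection{Reduction to a law of large numbers}

By Proposition \ref{PrCLT}, Theorem \ref{Th2} follows from the next statement.

\begin{proposition}\label{Pr2}
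If $d=2$, then $V_N/(N\ln N)\to2\lambda$ in $L^1(\mu)$.
\end{proposition}

Its proof needs only two configurations of pairs of times: pairs with a common starting point, and pairs far from each other.

\begin{lemma}\label{LmPairs}
(a) $\mu(|\sigma_k\sigma_{k+l}|)\le \dfrac{C}{k(l+1)}$ for $k\ge1$ and $l\ge0$.

(b) $kl\,\mu(\sigma_k\cdot\sigma_l\circ f^{k+p})\to\lambda^2$ as $\min(k,p,l)\to\infty$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{Pr2} assuming Lemma \ref{LmPairs}]
Let $\cI$ be the set of integers in $[\ln N,N/\ln N]$, and put
\[
W=\frac1{\ln N}\sum_{k\in\cI}\sigma_k,\qquad \overline W=\frac1N\sum_{n=0}^{N-1}W\circ f^n .
\]
By \eqref{VSum} and \eqref{Corr},
\[
\mu\big(|V_N-2N\ln N\cdot\overline W|\big)
\le CN+CN\sum_{1\le k<N,\ k\notin\cI}\frac1k+C\sum_{k\in\cI}k\cdot\frac1k=O(N\ln\ln N).
\]
It is thus enough to prove that $\overline W\to\lambda$ in $L^2(\mu)$.

Since $\sum_{k\in\cI}1/k\sim\ln N$, \eqref{Corr} gives $\mu(\overline W)=\mu(W)\to\lambda$. Next,
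\[
\mu\big(\overline W^2\big)=\frac1{N^2}\sum_{0\le n,n'<N}\mu\big(W\cdot W\circ f^{|n-n'|}\big).
\]
By the Cauchy--Schwarz inequality and Lemma \ref{LmPairs}(a), every term is at most $\mu(W^2)\le C$ in absolute value. So the terms with $|n-n'|<2N/\ln N$ contribute $O(1/\ln N)$. For the other terms, $p=|n-n'|-k\ge N/\ln N$ for all $k\in\cI$. Lemma \ref{LmPairs}(b) then gives, uniformly over these terms,
\[
\mu\big(W\cdot W\circ f^{|n-n'|}\big)=\frac1{\ln^2N}\sum_{k,l\in\cI}\frac{\lambda^2+o(1)}{kl}=\lambda^2+o(1).
\]
Hence $\mu(\overline W^2)\to\lambda^2$, and the variance of $\overline W$ tends to zero.
\end{proof}

\subsection{Proof of Lemma \ref{LmPairs}}

For $l=0$, part (a) follows from \eqref{Corr} because $\rho$ is bounded. For $l\ge1$, apply Lemma \ref{LmLocal}(a) with times $k,k+l$, points $z_1=z_2=0$, and $\Phi=|\rho(x_0,x_1,t_1)\rho(x_0,x_2,t_2)|$.

For (b), we integrate over the displacement between the two pairs. Take a continuous $\chi\ge0$ supported in the unit disk with $\int\chi=1$, and let
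\[
\Phi=\rho(x_0,x_1,t_1)\,\chi(t_2-t_1)\,\rho(x_2,x_3,t_3-t_2).
\]
This function is continuous, decays exponentially in $(t_1,t_2,t_3)$, and has integral $\varsigma^4$. For $u\in\R^2$, let $I_u$ be the value of $I(\Phi)$ for the times $k,\ k+p,\ k+p+l$ and the points $z_1=0$, $z_2=z_3=\sqrt p\,u$. Explicitly,
\[
I_u=kpl\,\mu\big(\sigma_k\cdot\chi(\tau_{k+p}-\tau_k-\sqrt p\,u)\cdot\sigma_l\circ f^{k+p}\big).
\]
Since $p\int_{\R^2}\chi(t-\sqrt p\,u)\dd u=1$ for every $t$,
\[
kl\,\mu(\sigma_k\cdot\sigma_l\circ f^{k+p})=\int_{\R^2}I_u\dd u .
\]
By Lemma \ref{LmLocal}(b), $I_u\to\fg(0)^2\fg(u)\varsigma^4=\lambda^2\fg(u)$ for each $u$. Moreover, $\Phi^*(\bw)=0$ unless $|w_2-w_1|\le3$. Keeping only $j=2$ in the maximum in Lemma \ref{LmLocal}(a), we get
\[
|I_u|\le K\|\Phi\|_*\,\Theta\big(\max(|u|-3,0)\big).
\]
The right side is integrable over $\R^2$, so (b) follows by dominated convergence. This completes the proof of the lemma and of Theorem \ref{Th2}. \qed

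\section{Dimension one}

\subsection{Reduction to observables on the fiber}

Let $\beta^2$ be the variance of $\fg$. Then $\fg(0)=1/(\beta\sqrt{2\pi})$ and $\Sigma^2=\varsigma^2/\beta$. By \eqref{VSum} and \eqref{Corr}, every smooth $H$ satisfying \eqref{Zero} has
\begin{equation}\label{Mean}
\frac{\zeta(S_N^2)}{N^{3/2}}=\mu(v_N)\longrightarrow2\lambda\int_0^1\frac{1-s}{\sqrt s}\dd s=\frac83\lambda .
\end{equation}

\begin{proposition}\label{Pr1}
If $d=1$ and $H(x,y)=h(y)$, then $v_N\Rightarrow\Sigma^2\cL^2$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{Th1} assuming Proposition \ref{Pr1}]
The observable $H-h$ satisfies \eqref{Zero}. Its average over $x$ vanishes identically, so its constant $\lambda$ is zero. By \eqref{Mean}, its ergodic sums are $o(N^{3/4})$ in $L^2(\zeta)$. We may therefore replace $H$ by $h$ and apply Propositions \ref{Pr1} and \ref{PrCLT}.
\end{proof}

\subsection{Proof of Proposition \ref{Pr1}}

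Put $B_N(s)=\tau_{\lfloor Ns\rfloor}/\sqrt N$ for $0\le s\le1$.

\medskip\noindent
\textbf{Step 1. Finite dimensional distributions.}
Fix $0=s_0<s_1<\dots<s_m\le1$. Let $\eta_1,\dots,\eta_m$ be uniform on $[0,1]$, independent of each other and of $x$. The density of the vector $(B_N(s_j)-\eta_j/\sqrt N)_{j=1}^m$ at $(t_1,\dots,t_m)$ is
\[
N^{m/2}\,\mu\big(\tau_{\lfloor Ns_j\rfloor}-\sqrt N\,t_j\in[0,1]\text{ for }j=1,\dots,m\big).
\]
By the MMLLT it converges pointwise to
\[
\prod_{j=1}^m\frac1{\sqrt{s_j-s_{j-1}}}\,\fg\Big(\frac{t_j-t_{j-1}}{\sqrt{s_j-s_{j-1}}}\Big),\qquad t_0=0 .
\]
By Scheff\'e's lemma, the finite dimensional distributions of $B_N$ converge to those of $\beta B$.

\medskip\noindent
\textbf{Step 2. The variance as an integral over frequencies.}
The correlation function of $h$ is continuous, integrable and positive definite. By Bochner's theorem and Fourier inversion,
\[
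\nu(h\cdot h\circ G_t)=\int_\R e^{i\xi t}\phi(\xi)\dd\xi ,
\]
where $\phi$ is nonnegative, integrable, bounded and continuous, and $\phi(0)=\varsigma^2/(2\pi)$. Hence $V_N=\int\phi(\xi)\,|\sum_{n<N}e^{i\xi\tau_n}|^2\dd\xi$. The substitution $\xi=u/\sqrt N$ gives
\begin{equation}\label{FourierN}
v_N=\int_\R\phi\Big(\frac u{\sqrt N}\Big)\Big|\int_0^1e^{iuB_N(s)}\dd s\Big|^2\dd u .
\end{equation}
We shall show that $v_N\Rightarrow v$, where
\begin{equation}\label{FourierB}
v=\int_\R\phi(0)\Big|\int_0^1e^{iu\beta B(s)}\dd s\Big|^2\dd u .
\end{equation}
This suffices. Indeed, the inner integral equals $\int_\R e^{iu\beta t}\ell_t\dd t$, so Plancherel's theorem gives $v=2\pi\phi(0)\cL^2/\beta=\Sigma^2\cL^2$.

By Fubini's theorem,
\begin{equation}\label{MeanB}
\E(v)=\phi(0)\int_0^1\!\!\int_0^1\!\!\int_\R e^{-u^2\beta^2|s-s'|/2}\dd u\dd s\dd s'
=\lambda\int_0^1\!\!\int_0^1\frac{\mathrm ds\dd s'}{\sqrt{|s-s'|}}=\frac83\lambda .
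\end{equation}
Comparing with \eqref{Mean}, we see that $\mu(v_N)\to\E(v)$.

\medskip\noindent
\textbf{Step 3. Low frequencies.}
Fix $R>0$. Let $v_{N,R}$ and $v_{\infty,R}$ be the integrals \eqref{FourierN} and \eqref{FourierB} restricted to $|u|\le R$. The $q$-th moment of $v_{N,R}$ is the integral over $u\in[-R,R]^q$ and $s,s'\in[0,1]^q$ of
\[
\prod_{j=1}^q\phi\Big(\frac{u_j}{\sqrt N}\Big)\cdot
\mu\Big(\exp\Big[i\sum_{j=1}^qu_j\big(B_N(s_j)-B_N(s_j')\big)\Big]\Big).
\]
By Step 1 and bounded convergence, it tends to the $q$-th moment of $v_{\infty,R}$. All these variables take values in $[0,2R\sup\phi]$, so $v_{N,R}\Rightarrow v_{\infty,R}$. The case $q=1$ says that $\mu(v_{N,R})\to\E(v_{\infty,R})$.

\medskip\noindent
\textbf{Step 4. High frequencies.}
Since $\phi\ge0$, we have $v_N\ge v_{N,R}$. Steps 2 and 3 therefore give
\[
\mu(|v_N-v_{N,R}|)=\mu(v_N)-\mu(v_{N,R})\longrightarrow\E(v)-\E(v_{\infty,R})=\E|v-v_{\infty,R}| .
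\]
Consequently, for every bounded $1$-Lipschitz function $\psi$,
\[
\limsup_{N\to\infty}\big|\mu(\psi(v_N))-\E(\psi(v))\big|\le2\big(\E(v)-\E(v_{\infty,R})\big).
\]
The right side tends to zero as $R\to\infty$ by monotone convergence. Thus $v_N\Rightarrow v$, which proves Proposition \ref{Pr1} and Theorem \ref{Th1}. \qed

\end{document}
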